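\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title[Ulrich--wildness of surfaces]{Ulrich--wildness of surfaces:\\ a criterion and counterexamples}
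\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surface $S$ of degree $d$ carrying an Ulrich bundle is Ulrich--wild as soon as $d>K_S^2-4\chi(\cO_S)$ or $q(S)\ge2$. Some such hypothesis is necessary even in large degree: we construct complex surfaces of general type with exactly one indecomposable Ulrich bundle.
\end{abstract}

\maketitle

\section{Introduction and Notation}

By a {\sl surface} we mean a smooth integral projective surface $S$ over an algebraically closed field $k$. We write $K_S$ for its canonical class and $q(S):=\dim\Pic^0(S)$. Given a very ample divisor $h_S$, we set $d:=h_S^2$ and denote the sectional genus by $\pi(S)$.

A non--zero vector bundle $\cE$ on $S$ is {\sl Ulrich} if $\cE(-h_S)$ and $\cE(-2h_S)$ have no cohomology (see \cite{ESW}). We say that $S$ is {\sl Ulrich--wild} if there is no bound on the dimension of its families of pairwise non--isomorphic indecomposable Ulrich bundles.

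Casnati proved in \cite[Theorem 1.2]{Cs} that a surface carrying an Ulrich bundle is Ulrich--wild provided that
\begin{equation}\label{eOld}
d^2+4(\chi(\cO_S)-2)d-(h_SK_S)^2>0.
\end{equation}
He also observed that this misses the del Pezzo surfaces. Faenzi and Pons--Llopis conjectured a strong form of Ulrich--wildness for all varieties of dimension at least $2$ which are not of minimal degree \cite[Conjecture 1]{FPL}. However, Anghel \cite{An} has recently shown that Ulrich bundles need not exist. Extending a remark of Beauville, he proved that over $\bC$ their existence forces
\begin{equation}\label{eBog}
d\ge K_S^2-8\chi(\cO_S),
\end{equation}
and he found surfaces violating this inequality. So the existence hypothesis in Casnati's theorem must stay, and it remains to decide whether the numerical one can go.

\begin{question}\label{qMain}
Apart from the surfaces with $\pi(S)=0$ and $d\le4$, is every surface carrying an Ulrich bundle Ulrich--wild?
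\end{question}

Our first result weakens Inequality \eqref{eOld}.

\begin{theorem}\label{tWild}
Let $S$ be a surface carrying an Ulrich bundle with respect to $h_S$. If either $q(S)\ge2$, or
\begin{equation}\label{eNew}
d>K_S^2-4\chi(\cO_S),
\end{equation}
then $S$ is Ulrich--wild.
\end{theorem}

By the Hodge index theorem, Inequality \eqref{eOld} implies $d>K_S^2-4\chi(\cO_S)+8$. Equality cannot be allowed in \eqref{eNew}, because it holds for the rational quartic scrolls, which are not Ulrich--wild. Related bounds were known for surfaces with $q(S)=0$ carrying suitable Ulrich bundles of rank $2$: see \cite[Lemma 5.2]{Cs1}, \cite[Section 7]{Cs2} and \cite[Theorem 1.4]{AC}.

\begin{corollary}\label{cWild}
Let $S$ be a complex surface carrying an Ulrich bundle with respect to $h_S$.
\begin{enumerate}
\item If $\kappa(S)\le1$, then $S$ fails to be Ulrich--wild exactly when $\pi(S)=0$ and $d\le4$.
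\item If $\kappa(S)=2$ and $d>\frac59K_S^2$, then $S$ is Ulrich--wild.
\end{enumerate}
\end{corollary}

Our main result is that for surfaces of general type (not necessarily minimal) the answer to Question \ref{qMain} is negative. The Ulrich bundles on such a surface can be as few as on the plane.

\begin{theorem}\label{tFinite}
There are simply connected complex surfaces $S$ of general type, with very ample divisors $h_S$ of arbitrarily large degree, which carry exactly one indecomposable Ulrich bundle. This bundle has rank $1$, and
$$
d=K_S^2-8\chi(\cO_S)>\frac1{14}K_S^2.
$$
\end{theorem}

Thus the conjecture of Faenzi and Pons--Llopis fails even for smooth surfaces which have Ulrich bundles. Moreover, the second assertion of Corollary \ref{cWild} is optimal up to the value of the constant. The next theorem shows that excluding equality in \eqref{eBog} does not restore a positive answer.

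\begin{theorem}\label{tTransfer}
For every complex surface $W$ with a very ample divisor there are a surface $S_W$ of general type with a very ample divisor and a rank--preserving equivalence between the categories of Ulrich bundles on $W$ and on $S_W$.

If $W$ is a smooth quadric, then $S_W$ has exactly two indecomposable Ulrich bundles and satisfies Inequality \eqref{eBog} strictly.
\end{theorem}

We do not classify the Ulrich--wild surfaces of general type with $q(S)\le1$ and $d\le K_S^2-4\chi(\cO_S)$.

As in \cite{An}, the examples are abelian covers in the style of Hirzebruch \cite{Hi}. The proof of very ampleness follows Anghel's treatment of the Hesse arrangement. Adding general curves to the branch locus to obtain simple connectedness is an idea suggested by \cite{RU}, and the computation of the fundamental group uses an argument going back to Nori \cite{No}.

Section \ref{sGeneral} contains two general results on Ulrich bundles, and Section \ref{sWild} the proofs of Theorem \ref{tWild} and Corollary \ref{cWild}. In Section \ref{sInterpolation} we solve an interpolation problem, which leads to Theorem \ref{tFinite} in Section \ref{sFinite}. Theorem \ref{tTransfer} is proved in Section \ref{sTransfer}.

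\section{General results}\label{sGeneral}

Extensions of Ulrich bundles are Ulrich. By Serre duality, if $\cE$ is Ulrich, then so is $\cE^*:=\cE^\vee(3h_S+K_S)$. By \cite[Theorem 2.9]{CH}, every Ulrich bundle is $\mu$--semistable and is an iterated extension of $\mu$--stable Ulrich bundles.

For a bundle $\cE$ of rank $r$ we define
$$
\delta(\cE):=\frac{c_1(\cE)}r-\frac{3h_S+K_S}2\in\Num(S)\otimes\bQ,\qquad
\Delta(\cE):=\frac{2rc_2(\cE)-(r-1)c_1(\cE)^2}{r^2}.
$$
The Riemann--Roch theorem reads
$$
\frac{\chi(\cE(-th_S))}r=\chi(\cO_S)-\frac{K_S^2}8+\frac12\Big(\delta(\cE)+\big(\tfrac32-t\big)h_S\Big)^2-\frac{\Delta(\cE)}2 .
$$
If $\cE$ is Ulrich, the cases $t=1,2$ give
\begin{equation}\label{eDelta}
\delta(\cE)h_S=0,\qquad \Delta(\cE)=\frac{d-K_S^2+8\chi(\cO_S)}4+\delta(\cE)^2 .
\end{equation}
In particular $\delta(\cE)^2<0$ unless $\delta(\cE)=0$. If $\cF$ is also Ulrich, then the Riemann--Roch theorem and the equality $\Delta(\cE^\vee\otimes\cF)=\Delta(\cE)+\Delta(\cF)$ yield
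\begin{equation}\label{eChi}
\frac{\chi(\cE^\vee\otimes\cF)}{\rk(\cE)\rk(\cF)}=-\frac{d-K_S^2+4\chi(\cO_S)}4-\delta(\cE)\delta(\cF)+\frac{K_S(\delta(\cE)-\delta(\cF))}2 .
\end{equation}
This is a form of \cite[Proposition 2.12]{CH}.

A simple bundle $\cF$ has a universal formal deformation over a complete noetherian local $k$--algebra $R_\cF$. Obstruction theory (see \cite[Section 2.A]{HL}) gives
\begin{equation}\label{eDef}
\dim R_\cF\ge h^1\big(S,\cF^\vee\otimes\cF\big)-h^2\big(S,\cF^\vee\otimes\cF\big)=1-\chi(\cF^\vee\otimes\cF).
\end{equation}

\begin{proposition}\label{pDef}
If $S$ carries a simple Ulrich bundle $\cF$ with $\dim R_\cF\ge2$, then $S$ is Ulrich--wild.
\end{proposition}
\begin{proof}
Let $\fm$ be the maximal ideal of $R:=R_\cF$, and let $\cF_t$ be the universal bundle on $S\times\Spec(R/\fm^{t+1})$. For an $R$--module $N$ of finite length set $\Phi(N):=\cF_t\otimes_RN$ with $t\gg0$, regarded as a sheaf on $S$. The functor $\Phi$ is exact and $\Phi(k)=\cF$, so $\Phi(N)$ is Ulrich for $N\ne0$.

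We claim that $\Phi$ is bijective on $\Hom_R(N,N')$ and injective on $\Ext^1_R(N,N')$. For $N=N'=k$ the first assertion is the simplicity of $\cF$. The second holds because the map on $\Ext_R^1(k,k)=(\fm/\fm^2)^\vee$ is the Kodaira--Spencer isomorphism. The general case follows from the five lemma, by induction on the lengths of $N$ and $N'$.

Each hyperplane $V\subseteq\fm^t/\fm^{t+1}$ is an ideal of $R/\fm^{t+1}$. The corresponding quotients are cyclic, hence indecomposable, and have distinct annihilators. Their images under $\Phi$ form a flat family of pairwise non--isomorphic indecomposable Ulrich bundles over a projective space of dimension $\dim_k(\fm^t/\fm^{t+1})-1$. This number is unbounded because $\dim R\ge2$.
\end{proof}

\begin{proposition}\label{pRigid}
Let $S$ be a simply connected complex surface. Let $M$ be a divisor such that $\cO_S(M)$ has no cohomology and $h_S:=2M-K_S$ is very ample.

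Then $d=K_S^2-8\chi(\cO_S)$, and the Ulrich bundles on $S$ are exactly the direct sums of copies of $\cL:=\cO_S(M+h_S)$.
\end{proposition}
\begin{proof}
Since $\cL(-2h_S)=\cO_S(K_S-M)$, the bundle $\cL$ is Ulrich by Serre duality. As $\delta(\cL)=0$ and $\Delta(\cL)=0$, Equalities \eqref{eDelta} give the value of $d$.

Let $\cE$ be a $\mu$--stable Ulrich bundle. Then $\Delta(\cE)=\delta(\cE)^2\le0$, while $\Delta(\cE)\ge0$ by Bogomolov's inequality \cite[Theorem 3.4.1]{HL}. Hence $\delta(\cE)=0$ and $\Delta(\cE)=0$, so the rational Chern classes of $\cE\otimes\cL^\vee$ vanish. By \cite{Do}, a $\mu$--stable bundle with this property comes from an irreducible unitary representation of $\pi_1(S)$. Thus $\cE\cong\cL$. We conclude because $\Ext^1_S(\cL,\cL)=H^1\big(S,\cO_S\big)=0$.
\end{proof}

\section{A criterion for Ulrich--wildness}\label{sWild}

As in \cite{Cs} we compare $\cE$ with $\cE^*$. We then apply Proposition \ref{pDef} in place of the criterion of \cite{FPL}.

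\medbreak
\noindent{\it Proof of Theorem \ref{tWild}.}
Let $\cE$ be a $\mu$--stable Ulrich bundle, of rank $r$.

Assume Inequality \eqref{eNew}. It suffices to find a simple Ulrich bundle $\cF$ with $\delta(\cF)=0$. Indeed, Equality \eqref{eChi} then gives $\chi(\cF^\vee\otimes\cF)<0$, and Inequality \eqref{eDef} gives $\dim R_\cF\ge2$.

If $\delta(\cE)=0$, take $\cF:=\cE$. Otherwise, since $\delta(\cE^*)=-\delta(\cE)$, the bundles $\cE$ and $\cE^*$ are non--isomorphic and $\mu$--stable of the same slope. So there are no non--zero morphisms between them. Equality \eqref{eChi} yields
$$
\chi(\cE^\vee\otimes\cE^*)+\chi\big((\cE^*)^\vee\otimes\cE\big)=2r^2\Big(\delta(\cE)^2-\frac{d-K_S^2+4\chi(\cO_S)}4\Big)<0.
$$
Hence there is a non--split extension $\cF$ of one of them by the other, and $\delta(\cF)=0$. An endomorphism of $\cF$ acts by scalars on the subbundle and on the quotient. The two scalars agree because the extension does not split. After subtracting this scalar we are left with a morphism from the quotient to the subbundle, which is zero. Thus $\cF$ is simple.

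Now assume $q(S)\ge2$. Let $R'$ be the completed local ring at the origin of the abelian variety $P:=\Pic^0(S)_{\mathrm{red}}$. Tensoring $\cE$ with a Poincar\'e bundle defines a local homomorphism $R_\cE\to R'$. Let $\fm$ be the maximal ideal of $R_\cE$. Over each artinian quotient of $R'/\fm R'$ this deformation is trivial, hence so is its determinant. The spectrum of such a quotient therefore lies in the finite group scheme $P[r]$. It follows that $R'/\fm R'$ has finite length, so $\dim R_\cE\ge\dim R'\ge2$.
\qed

\medbreak
\noindent{\it Proof of Corollary \ref{cWild}.}
If $\kappa(S)\le1$ and $S$ is not rational, then $K_S^2\le4\chi(\cO_S)$ by the Enriques--Kodaira classification (see \cite{BHPV}). So if $\kappa(S)\le1$ and Inequality \eqref{eNew} fails, then $S$ is rational and $K_S^2\ge d+4$. In this case $-K_S$ is effective and $(h_SK_S)^2\ge dK_S^2>d^2$. Hence $d+h_SK_S<0$, i.e. $\pi(S)=0$. Thus $S$ is a plane, a Veronese surface, or a rational scroll with $d\le K_S^2-4=4$. These surfaces are not Ulrich--wild (see \cite[Theorem 1.5]{Cs}).

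If $\kappa(S)=2$, then the Bogomolov--Miyaoka--Yau inequality $K_S^2\le9\chi(\cO_S)$ gives $K_S^2-4\chi(\cO_S)\le\frac59K_S^2$.
\qed

\section{An interpolation problem}\label{sInterpolation}

From now on $k=\bC$, and $\mu_n$ is the group of $n$--th roots of unity. We call a divisor {\sl free} if its linear system has no base points.

Let $x_1,x_2$ be the coordinates on $(\bC^*)^2$, and set $x_3:=x_1x_2$, $x_4:=x_1/x_2$. Let $T\subseteq(\bP^1)^4$ be the closure of the image of $(x_1,x_2,x_3,x_4)$. It is the smooth toric surface with rays $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$.

Let $f_i$ be the class of a fibre of $x_i\colon T\to\bP^1$. We have $f_3f_4=2$, and $f_if_{i'}=1$ for the other pairs $i<i'$. The fibres over $\bC^*$ are smooth, and two of them can only meet in the torus, transversally. Two of the boundary curves are sections of $x_i$, and we denote their sum by $b_i$. The other three fibrations map $b_i$ to $\{0,\infty\}$. From the fan one reads
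\begin{equation}\label{eToric}
-K_T\sim f_3+f_4\sim2f_1+b_1\sim2f_2+b_2,\qquad b_1\cap b_2=\emptyset.
\end{equation}

Fix eight complex numbers $\alpha_i,\beta_i$ which are algebraically independent over $\bQ$. Let $B\subseteq(\bP^1)^4$ be the preimage of $T$ under the product of the four double covers
$$
t_i^2=\frac{x_i-\alpha_i}{x_i-\beta_i},
$$
and let $\rho\colon B\to T$ be the induced map, of degree $16$. Any three of the $x_i$ satisfy a monomial relation involving all three. Therefore, in the union of the fibres $x_i\in\mu_n\cup\{\alpha_i,\beta_i\}$, the only points lying on more than two fibres are those of $\mu_n^2$. In particular $B$ is smooth.

Let $\phi_i$ be the class of a fibre of $t_i\colon B\to\bP^1$, so that $\rho^*f_i=2\phi_i$. The divisor $a:=\phi_1+\dots+\phi_4$ is very ample, and
\begin{equation}\label{eB}
\begin{gathered}
K_B=2\phi_1+2\phi_2,\qquad \phi_3\phi_4=8,\\
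a\phi_1=a\phi_2=12,\qquad a\phi_3=a\phi_4=16,\qquad a^2=56.
\end{gathered}
\end{equation}

\begin{lemma}\label{lB}
The surface $B$ is connected and simply connected.
\end{lemma}
\begin{proof}
Write $B=B_4\to\dots\to B_0=T$, where $B_i$ is obtained from $B_{i-1}$ by adjoining $t_i$. Assume the statement for $B_{i-1}$. Since $B_{i-1}\to T$ is \'etale over $b_i$, the map $x_i\colon B_{i-1}\to\bP^1$ has a section, hence connected fibres.

Choose a closed disc in $\bP^1$ without critical values and with $\alpha_i,\beta_i$ in its interior. Let $V\subseteq B_{i-1}$ be the preimage of the complementary closed disc. The group $\pi_1(V)$ is normally generated by a meridian of a smooth fibre, and this loop bounds a disc in the section. So $V$ is simply connected. Topologically $B_i$ consists of two copies of $V$ glued along their connected boundaries, and van Kampen's theorem applies.
\end{proof}

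Let $n$ be a positive multiple of $48$, and set
$$
Z:=\rho^{-1}(\mu_n^2),\qquad m:=\frac{3n}8\phi_3+\frac n3\phi_4=\rho^*\Big(\frac{3n}{16}f_3+\frac n6f_4\Big).
$$
For each $i$ and each $\zeta\in\mu_n$ choose a square root $\tau_{i,\zeta}$ of $(\zeta-\alpha_i)/(\zeta-\beta_i)$. Such a choice $\tau$ selects one of the $16$ points above each point of $\mu_n^2$, giving a set of $n^2$ points
$$
Z_\tau:=\{\,P\in Z\ \vert\ t_i(P)=\tau_{i,x_i(P)}\text{ for }i=1,\dots,4\,\}.
$$

\begin{proposition}\label{pInterpolation}
For every choice $\tau$, the set $Z_\tau$ imposes independent conditions on $\vert m+a\vert$.
\end{proposition}
\begin{proof}
Write each Laurent monomial as $x_1^{u+v}x_2^{u-v}$ with $u,v\in\frac12\bZ$. Call it {\sl admissible} if $0\le u\le3n/16$ and $0\le v\le n/6$. Admissible monomials are sections of $\frac{3n}{16}f_3+\frac n6f_4$. So it suffices to show that the products $w\prod t_i^{e_i}$, with $w$ admissible and $e_i\in\{0,1\}$, span the functions on $Z_\tau$.

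The $4n$ elements $(\zeta-\alpha_i)/(\zeta-\beta_i)$ are independent modulo squares in the field $\bQ(\mu_n)(\alpha,\beta)$. Hence the extension generated by the $\tau_{i,\zeta}$ embeds in the fraction field of $\bQ(\mu_n)[[\alpha,\beta]]$ in such a way that $\tau_{i,\zeta}$ becomes a power series with any prescribed constant term $\sigma_i(\zeta)=\pm1$. Taking constant terms does not increase the rank of a matrix. Moreover, the products $\prod\sigma_i(x_i)^{e_i}$ span the characteristic functions of the fibres of
$$
\big(\sigma_1(x_1),\dots,\sigma_4(x_4)\big)\colon\mu_n^2\longrightarrow\{\pm1\}^4.
$$
It is therefore enough to choose the $\sigma_i$ so that the admissible monomials span the functions on each fibre $\Sigma$ of this map.

Let $\sigma(z):=1$ if $\arg z\in[0,\pi)$ and $\sigma(z):=-1$ otherwise, so that $\sigma(-z)=-\sigma(z)$. We take
$$
\sigma_1(z):=\sigma(z^{n/6}),\quad\sigma_2(z):=\sigma(z^{n/2}),\quad\sigma_3(z):=\sigma(z^{n/16}),\quad\sigma_4(z):=\sigma(z^{n/4}).
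$$
Set $\xi:=x_3^{n/16}$ and $\eta:=x_1^{n/6}$. The homomorphism $(\xi,\eta)\colon\mu_n^2\to\mu_{16}\times\mu_6$ is surjective, and $\Sigma$ is defined by fixing
$$
\sigma(\eta),\qquad\xi^8\eta^3,\qquad\sigma(\xi),\qquad\sigma(\eta^3\xi^{-4}).
$$
The first condition leaves three values of $\eta$, which we label so that $\eta_1^3=\eta_2^3=-\eta_3^3$. Given $\eta^3$, the second condition determines $\xi^8$, and then the fourth determines $\xi^4$. The third leaves two values of $\xi$, whose ratio is $\pm\sqrt{-1}$. Thus $\Sigma$ is the preimage of the six points
$$
\overline\Sigma=\big(\{\xi_1,\xi_2\}\times\{\eta_1,\eta_2\}\big)\cup\big(\{\xi_3,\xi_4\}\times\{\eta_3\}\big).
$$
Here $\xi_3/\xi_4=\pm\sqrt{-1}$, and the $\xi_i$ are distinct because $\xi_1^8=\xi_2^8=-\xi_3^8=-\xi_4^8$.

Decompose the functions on $\Sigma$ into eigenspaces for the kernel of $(\xi,\eta)$. Each eigenspace consists of the products of a fixed monomial $w$ with the functions on $\overline\Sigma$. Multiplication by $\xi$ and by $\eta$ translates $(u,v)$ by $(n/16,0)$ and by $(n/12,n/12)$ respectively. So we can assume that $w$ has $0\le u<n/16$ and $0\le v<n/12$. Then, for some $r\in\{1,2\}$, the six monomials
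$$
w\xi^e,\qquad w\eta\xi^{e-r},\qquad e=0,1,2,
$$
are admissible. It remains to check that they are independent on $\Sigma$.

Suppose that $g_0(\xi)+\eta\xi^{-r}g_1(\xi)$ vanishes on $\overline\Sigma$, where $g_0,g_1$ have degree at most $2$. Since $\eta_1\ne\eta_2$, both polynomials vanish at $\xi_1$ and $\xi_2$. The function is then $(\xi-\xi_1)(\xi-\xi_2)(c_0+c_1\eta\xi^{-r})$ for constants $c_0,c_1$. As $\xi_3^r\ne\xi_4^r$, the last two points force $c_0=c_1=0$.
\end{proof}

\section{Surfaces with a unique indecomposable Ulrich bundle}\label{sFinite}

In this section we construct surfaces satisfying the hypotheses of Proposition \ref{pRigid}. Fix $\ell:=10^5$. Let $\nu$ be a sufficiently large multiple of $48$, set $n:=\ell\nu$, and fix a choice $\tau$. Pull--backs of divisors on $B$ are denoted by the same letters.

\subsection*{The branch curves}
Let $J:=\{1,\dots,4\}\times(\mu_n/\mu_\nu)$, a set of $4\ell$ indices. For $j=(i,\Lambda)\in J$ define
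$$
F_j^\pm:=\sum_{\zeta\in\Lambda}\{t_i=\pm\tau_{i,\zeta}\}\in\vert\nu\phi_i\vert.
$$
Choose general curves $C_j^\pm\in\vert a\vert$ and set
$$
D_j^\pm:=F_j^\pm+C_j^\pm,\qquad D_j:=D_j^++D_j^-,\qquad D:=\sum_{j\in J}D_j.
$$
The curve $D$ is reduced, with smooth components. It has ordinary quadruple points at $Z$, whose branches belong to four different $D_j$, and only nodes elsewhere. The singular points of $D_j$ form the three sets
$$
N_j^\pm:=F_j^\pm\cap C_j^\pm,\qquad Q_j:=D_j^+\cap D_j^-,
$$
all contained in $C_j^+\cup C_j^-$. Let $N$ be the union of all the $N_j^\pm$, and $Q$ the union of the $Q_j$.

For $\epsilon\in\{\pm\}^J$, let $Z_\epsilon$ be the set of points of $Z$ lying on four of the curves $F_j^{\epsilon_j}$, and let $N_\epsilon:=\bigcup_jN_j^{\epsilon_j}$. The set $Z_\epsilon$ equals $Z_{\tau'}$ for some choice $\tau'$. For every $\epsilon$ we have $\vert Z_\epsilon\vert=n^2$ and $\vert N_\epsilon\vert=na^2=56n$. Finally set
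$$
M_B:=m+9\nu a.
$$

\begin{lemma}\label{lNodes}
The set $N\cup Q$ imposes independent conditions on $\vert3\nu a\vert$. For each $\epsilon$, the set $Z_\epsilon\cup N_\epsilon$ imposes independent conditions on $\vert M_B\vert$.
\end{lemma}
\begin{proof}
Let $P$ be a singular point of $D_j$. Take the sum of the curves $C_{j'}^\pm$ with $j'\ne j$ and of the fibres in $F_j^++F_j^-$ which miss $P$. This curve misses $P$, and by Equalities \eqref{eB} it contains all but at most $2\cdot16+56=88$ points of $N\cup Q$. Since $a$ is very ample and each $a-\phi_i$ is free, some member of $\vert(8\ell+2\nu+88)a\vert$ contains every point of $N\cup Q$ except $P$. The first assertion follows because $\nu$ is large.

In particular the sections of $M_B$ take arbitrary values on $N_\epsilon$. The sum of all the $C_j^\pm$ belongs to $\vert8\ell a\vert$, contains $N$ and misses $Z$. By Proposition \ref{pInterpolation}, the sections of $M_B$ vanishing on this curve take arbitrary values on $Z_\epsilon$.
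\end{proof}

By the Kodaira vanishing theorem $\cO_B(M_B)$ has no higher cohomology. Thus $\cI_{Z_\epsilon\cup N_\epsilon}(M_B)$ has no higher cohomology either, and its space of sections has dimension
$$
s:=h^0\big(B,\cO_B(M_B)\big)-n^2-56n,
$$
independently of $\epsilon$. Since $m^2=2n^2$ and $ma=34n/3$, the Riemann--Roch theorem and the value of $\ell$ give
\begin{equation}\label{es}
s=(102\ell+2268)\nu^2+O(\nu)\le\Big(\frac n{24}\Big)^2.
\end{equation}
Let $Y\subseteq B\setminus D$ be a set of $s$ general points. Then
\begin{equation}\label{eAcyclic}
H^i\big(B,\cI_{Z_\epsilon\cup N_\epsilon\cup Y}(M_B)\big)=0\qquad\text{for all $i$ and all $\epsilon$.}
\end{equation}
The polynomials in $t_3,t_4$ provide more than $(n/24)^2$ independent sections of $\frac n{24}(\phi_3+\phi_4)$. So $Y$ also imposes independent conditions on $\vert\frac n{24}(\phi_3+\phi_4)\vert$.

\subsection*{The surface}
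Let $z_j^\pm$ be sections of $\cO_B(D_j^+)\cong\cO_B(D_j^-)$ with divisors $D_j^\pm$. Let $X\to B$ be the cover with group $G:=(\bZ/2)^J$ defined by
$$
y_j^2=z_j^+z_j^-,\qquad j\in J,
$$
in the total space of $\bigoplus_j\cO_B(D_j^+)$. Above $N\cup Q$ it has ordinary double points. At a point above $Z$, the four $y_j$ which vanish there generate the maximal ideal. They embed the germ of $X$ in $\bC^4$ as a complete intersection whose tangent cone is the cone over a smooth intersection of two quadrics. Elsewhere $X$ is smooth. Hence $X$ is normal. It is irreducible because the $D_j$ are reduced and have no common components.

Let $S\to X$ be the blow up of all the points above $Z\cup N\cup Q\cup Y$. The surface $S$ is smooth. For a subset $\Sigma$ of $Z\cup N\cup Q\cup Y$, let $E_\Sigma$ be the reduced exceptional divisor above $\Sigma$. By adjunction
\begin{equation}\label{eK}
K_S\sim K_B+\sum_jD_j^+-E_Z+E_Y.
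\end{equation}

Let $\widetilde B$ be the blow up of $B$ at $Z\cup N\cup Q\cup Y$, with exceptional curves $e_P$. The maximal ideal of $P$ generates on $S$ the ideal of $2E_P$ if $P\in Z$, and the ideal of $E_P$ otherwise. We thus obtain a finite Galois cover $\varpi\colon S\to\widetilde B$ with group $G$. It has ramification index $2$ over the strict transform of $D$ and over the $e_P$ with $P\in Z$, and it has no other branch curves.

Consider on $S$ the divisors
$$
\Theta_j^\pm:=\tfrac12\big(D_j^\pm-E_{Q_j}\big).
$$
They are integral: $\Theta_j^\pm$ is the sum of the ramification curves over the strict transform of $D_j^\pm$ and of the $E_P$ with $P\in(Z\cap F_j^\pm)\cup N_j^\pm$. We define
$$
M:=M_B+\sum_j\Theta_j^+-E_Z-E_N-E_Y,\qquad h_S:=2M-K_S.
$$
Equivalence \eqref{eK} gives
\begin{equation}\label{eh}
h_S\sim2M_B-K_B-E_Z-2E_N-E_Q-3E_Y.
\end{equation}

\begin{proposition}\label{pAcyclic}
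The line bundle $\cO_S(M)$ has no cohomology.
\end{proposition}
\begin{proof}
The functions $w_\epsilon:=\prod_{\epsilon_j=-}y_j/z_j^+$ form a basis of $\bC(S)$ over $\bC(B)$ consisting of eigenvectors of $G$. The divisor of $y_j/z_j^+$ is $\Theta_j^--\Theta_j^+$. Hence
$$
M+\operatorname{div}(w_\epsilon)=M_B+\sum_j\Theta_j^{\epsilon_j}-E_Z-E_N-E_Y=\varpi^*(M_B+R_\epsilon),
$$
where $R_\epsilon$ is the $\bQ$--divisor on $\widetilde B$ with the following coefficients:
\begin{itemize}
\item $0$ or $1/2$ along the components of the strict transform of $D$;
\item $(c-1)/2$ along $e_P$ for $P\in Z$, where $c\in\{0,\dots,4\}$ is the number of curves $F_j^{\epsilon_j}$ through $P$;
\item $0$ along $e_P$ for $P\in N_\epsilon\cup Q$;
\item $-1$ along $e_P$ for $P\in N_{-\epsilon}\cup Y$.
\end{itemize}
Since $M$ is $G$--invariant,
$$
\varpi_*\cO_S(M)=\bigoplus_\epsilon w_\epsilon\,\cO_{\widetilde B}\big(M_B+\lfloor R_\epsilon\rfloor\big).
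$$
Notice that $c=0$ if and only if $P\in Z_{-\epsilon}$. So $\lfloor R_\epsilon\rfloor$ is a combination of the $e_P$, with coefficient $-1$ for $P\in Z_{-\epsilon}\cup N_{-\epsilon}\cup Y$ and coefficient $0$ or $1$ otherwise. The corresponding summand therefore has direct image $\cI_{Z_{-\epsilon}\cup N_{-\epsilon}\cup Y}(M_B)$ on $B$, and no higher direct images. We conclude by \eqref{eAcyclic}.
\end{proof}

We will use the following standard fact (compare \cite[Lemma 4.1]{An}). Let $A_0$ be very ample on a projective variety, and let $\cJ$ be an ideal sheaf with $\cJ(A_1)$ globally generated. If $\cJ$ becomes $\cO(-E)$ on its blow up, then $A_0+A_1-E$ is very ample there. Indeed, the sections of $\cJ(A_1)$ embed the blow up in the product of the variety with a projective space.

\begin{proposition}\label{pAmple}
The divisor $h_S-a$ is very ample, hence so is $h_S$.
\end{proposition}
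\begin{proof}
The divisor $(\nu+1)a$ is very ample on $X$, because it is very ample on $B$ and each $(\nu+1)a-D_j^+$ is free. For a finite set $\Sigma\subseteq B$, let $\cJ_\Sigma\subseteq\cO_X$ be the ideal of its reduced preimage. We claim that the sheaves
\begin{gather*}
\cJ_Z\big(\tfrac n2(\phi_3+\phi_4)+\ell a\big),\qquad\cJ_Y\big(\tfrac n{24}(\phi_3+\phi_4)+5a\big),\\
\cJ_N(5\nu a),\qquad\cJ_Q(5\nu a)
\end{gather*}
are globally generated.

For the first one, split $J$ into four sets of $\ell$ elements. Let $J_1$ and $J_2$ consist of the indices $(1,\Lambda)$ and $(2,\Lambda)$ respectively. Let $J_3$ consist of the $(3,\Lambda)$ with $\Lambda\subseteq\mu_{n/2}$ and the $(4,\Lambda)$ with $\Lambda\not\subseteq\mu_{n/2}$, and let $J_4$ be the rest. Since $x_3^{n/2}=x_4^{n/2}$ on $\mu_n^2$, each point of $Z$ lies on exactly one $D_j$ with $j\in J_e$, for every $e$. By \eqref{eToric}, the four divisors
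$$
\sum_{j\in J_e}\operatorname{div}(y_j)+\frac n4\rho^*b_e\quad(e=1,2),\qquad\sum_{j\in J_e}\operatorname{div}(y_j)\quad(e=3,4)
$$
on $X$ all have class $\frac n2(\phi_3+\phi_4)+\ell a$. Their equations generate the maximal ideal at each point above $Z$. At any other point at most two of the $y_j$ vanish, and $b_1\cap b_2=\emptyset$. So one of the four divisors misses that point.

For the other three, let $A$ be a divisor on $B$ with $A-4a$ free, and let $\Sigma$ impose independent conditions on $\vert A\vert$. The Kodaira vanishing theorem gives $h^1\big(B,\cI_\Sigma(A)\big)=h^2\big(B,\cI_\Sigma(A-a)\big)=0$. By Castelnuovo--Mumford regularity, $\cI_\Sigma(A+a)$ is globally generated. This settles the case of $\cJ_Y=\cI_Y\cO_X$. By Lemma \ref{lNodes} it also shows that $\cI_N(5\nu a)$ is globally generated. Above $P\in N\cap D_j$ the ideal $\cJ_N$ is generated by $\cI_N$ and $y_j$. The missing generator is supplied by $y_jg$, where $g$ is a section of $5\nu a-D_j^+$ vanishing on $N\setminus\{P\}$ but not at $P$. Such a $g$ exists by Lemma \ref{lNodes}, as $2\nu a-D_j^+$ is free. The same argument applies to $Q$, and the claim is proved.

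The surface $S$ is the blow up of $\cJ:=\cJ_Z\cJ_N^2\cJ_Q\cJ_Y^3$. By the claim, $\cJ(A_1)$ is globally generated for
$$
A_1:=\frac{5n}8(\phi_3+\phi_4)+(15\nu+\ell+15)a.
$$
Moreover,
$$
A_0:=2M_B-K_B-a-A_1=\frac n8\phi_3+\frac n{24}\phi_4+(3\nu-\ell-16)a-2\phi_1-2\phi_2
$$
is the sum of $(\nu+1)a$ and a free divisor, so it is very ample on $X$. The statement follows from Equivalence \eqref{eh}.
\end{proof}

\begin{proposition}\label{pSimply}
The surface $S$ is simply connected.
\end{proposition}
\begin{proof}
Let $U:=B\setminus(D\cup Y)$, and let $U'\subseteq S$ be its preimage, an \'etale $G$--cover of $U$. The kernel of the surjection $\pi_1(U')\to\pi_1(S)$ is normal in $\pi_1(U)$, because the action of $G$ extends to $S$. The quotient $\Gamma$ of $\pi_1(U)=\pi_1(B\setminus D)$ by this kernel fits into an exact sequence
$$
1\longrightarrow\pi_1(S)\longrightarrow\Gamma\longrightarrow G\longrightarrow1.
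$$
By Lemma \ref{lB}, the group $\Gamma$ is generated by the conjugates of the meridians of the components of $D$. The description of the ramification of $\varpi$ shows that the squares of these meridians are trivial in $\Gamma$. So are the meridians of the curves $e_P$ with $P\in N\cup Q$.

Let $\gamma_j$ be a meridian of $C_j^+$. Choose a tubular neighbourhood $V$ of $C_j^+$ which the other components of $D$ meet along fibres. Then $V\setminus D$ is an oriented bundle of punctured discs, so $\gamma_j$ is central in $\pi_1(V\setminus D)$. For $C$ in a dense Zariski open subset of $\vert a\vert$, the map $\pi_1(C\setminus D)\to\pi_1(B\setminus D)$ is surjective \cite[Theorem 1.1]{FL}. We can take $C\subseteq V$, hence $\gamma_j$ is central in $\pi_1(B\setminus D)$.

Every other component of $D_j$ meets the ample curve $C_j^+$, necessarily at a point $P\in N\cup Q$. A meridian of $e_P$ is the product of meridians of the two branches at $P$. Thus every meridian of every component of $D_j$ equals $\gamma_j$ in $\Gamma$. It follows that $\Gamma$ is generated by $\vert J\vert$ central elements of order at most $2$. Hence $\vert\Gamma\vert\le\vert G\vert$, and $\pi_1(S)$ is trivial.
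\end{proof}

\noindent{\it Proof of Theorem \ref{tFinite}.}
Propositions \ref{pAcyclic}, \ref{pAmple} and \ref{pSimply} allow us to apply Proposition \ref{pRigid}. Thus $\cO_S(M+h_S)$ is the only indecomposable Ulrich bundle on $S$, and $d=K_S^2-8\chi(\cO_S)$.

We have $E_Z^2=-4n^2\vert G\vert$, while $E_\Sigma^2=-\vert\Sigma\vert\vert G\vert$ for $\Sigma=N,Q,Y$. Moreover $\vert N\cup Q\vert=O(\nu)$ and $\sum D_j^+\sim(n+4\ell)a$. The Riemann--Roch theorem gives $(2M_B-K_B)^2=8n^2+8s+O(\nu)$. Equivalences \eqref{eK} and \eqref{eh} now yield
$$
\frac{K_S^2}{\vert G\vert}=52n^2-s+O(\nu),\qquad\frac d{\vert G\vert}=4n^2-s+O(\nu).
$$
By Inequality \eqref{es}, both numbers tend to infinity with $\nu$, and $14d>K_S^2$ for large $\nu$. Finally $S$ is of general type because $K_S^2>9$.
\qed

\section{Ulrich bundles on fibre products}\label{sTransfer}

We now use the surface just constructed as a substitute for the plane. We describe Ulrich bundles by matrices of linear forms, as in the theory of generalized Clifford algebras (see e.g. \cite{CKM}).

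\medbreak
\noindent{\it Proof of Theorem \ref{tTransfer}.}
Let $S$ be as in Section \ref{sFinite}. We have
$$
\rho_*\cO_B(\phi_1+\phi_2)\cong\cO_T^{\oplus4}\otimes\big(\cO_T\oplus\cO_T(-f_3)\big)\otimes\big(\cO_T\oplus\cO_T(-f_4)\big).
$$
For $\emptyset\ne I\subseteq J$, the divisor $\phi_1+\phi_2-\sum_{j\in I}D_j^+$ on $B$ has negative intersection with $a$. Since $X$ is normal, it follows that $h^0\big(S,\cO_S(\phi_1+\phi_2)\big)=4$.

Let $S'$ be the blow up of $S$ at a general fibre of $(t_1,t_2)\colon S\to\bP^1\times\bP^1$, with exceptional divisor $E'$. The divisor $A:=\phi_1+\phi_2-E'$ is free and $h^0\big(S',\cO_{S'}(A)\big)=3$. It defines a surjective morphism $\psi\colon S'\to\bP^2$. The divisor
$$
h':=2M-K_{S'}=(h_S-\phi_1-\phi_2)+A
$$
is very ample, by Proposition \ref{pAmple} and the fact recalled before it. Moreover $h'-A$ is free. By Proposition \ref{pRigid}, the Ulrich bundles on $S'$ are the direct sums of copies of $\cL':=\cO_{S'}(M+h')$.

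Embed $W$ in $\bP^{c+2}$ by its very ample divisor $h_W$. Take a finite linear projection $W\to\bP^2$, followed by a general automorphism of $\bP^2$, and set $S_W:=S'\times_{\bP^2}W$. This surface is smooth by Kleiman's transversality theorem \cite{Kl}, and connected by the Fulton--Hansen theorem \cite[Theorem 3.1]{FL}. It is finite and flat over $S'$, hence of general type. We endow it with the pull--back of $h'$, which is also the sum of a free divisor and the pull--back of $h_W$. A subscheme of length $2$ of $S_W$ embeds either in $S'$ or in $W$, so this divisor is very ample.

The surface $W$ lies in the total space of $\cO_{\bP^2}(1)^{\oplus c}$. A coherent sheaf on $W$ is an Ulrich bundle exactly when its direct image is $V\otimes\cO_{\bP^2}$ for a non--zero vector space $V$ (see \cite[Proposition 2.1]{ESW}). So an Ulrich bundle amounts to $V$ together with $c$ commuting matrices in $\End(V)\otimes H^0\big(\bP^2,\cO_{\bP^2}(1)\big)$ which satisfy the equations of $W$. Morphisms are the linear maps commuting with these matrices.

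Likewise, $S_W$ is defined by the same equations in the total space of $\cO_{S'}(A)^{\oplus c}$. A coherent sheaf on it is an Ulrich bundle exactly when its direct image on $S'$ is one, i.e. has the form $V\otimes\cL'$. Thus the same description holds with matrices in $\End(V)\otimes H^0\big(S',\cO_{S'}(A)\big)$. Now $\psi^*$ identifies $H^0\big(\bP^2,\cO_{\bP^2}(1)\big)$ with $H^0\big(S',\cO_{S'}(A)\big)$. Since $\psi$ is surjective, a polynomial identity among the matrices holds on $S'$ if and only if it holds on $\bP^2$. Therefore $\cF\mapsto(\cL'\boxtimes\cF)\vert_{S_W}$ is the required equivalence.

If $W$ is a smooth quadric, its indecomposable Ulrich bundles are $\cO_W(1,0)$ and $\cO_W(0,1)$. The corresponding line bundles on $S_W$ are numerically distinct, so one of them has $\delta\ne0$. Equalities \eqref{eDelta} then show that Inequality \eqref{eBog} is strict for $S_W$.
\qed

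\end{document}
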